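\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\e}{\varepsilon}
\newcommand{\h}{\mathcal{H}_{\varepsilon}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\cat}{cat}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\begin{document}
\title[Concentration for fractional magnetic NLS equations]{A short proof of multiplicity and concentration\\ for fractional magnetic NLS equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Ambrosio's theorem on the number, concentration and decay of semiclassical solutions of a fractional magnetic Schr\"odinger equation with a continuous subcritical nonlinearity. The equation is not penalized and the limiting problem is never solved. A scaling inequality, averaged over the translates of a cut-off, shows that every low energy function on the Nehari manifold has almost all of its energy in one ball. The barycenter estimate, the Palais--Smale condition and the pointwise decay are all deduced from this fact. The solutions are counted by means of one explicit gradient step.
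\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the solutions $u:\R^N\to\C$, for small $\e>0$, of
\begin{equation}\label{P}
\e^{2s}(-\Delta)^s_{A/\e}u+V(x)u=f(|u|^2)u\quad\text{in }\R^N.
\end{equation}
Here $N\ge3$, $s\in(0,1)$, and $A:\R^N\to\R^N$, $V:\R^N\to\R$, $f:\R\to\R$ are continuous. The hypotheses on the electric potential are:
\begin{itemize}
\item[$(V_1)$] $V_0:=\inf_{\R^N}V>0$;
\item[$(V_2)$] for some bounded open set $\Lambda$ we have $\min_{\partial\Lambda}V>V_0$, and $M:=\{x\in\Lambda:V(x)=V_0\}$ is nonempty.
\end{itemize}
With $F(t)=\int_0^tf$ and $2^*_s=\frac{2N}{N-2s}$, the hypotheses on the nonlinearity are:
\begin{itemize}
\item[$(f_1)$] $f$ vanishes on $(-\infty,0]$;
\item[$(f_2)$] $f(t)=o(t^{(q-2)/2})$ as $t\to\infty$, for some $q\in(2,2^*_s)$;
\item[$(f_3)$] $0<\frac\theta2F(t)\le tf(t)$ on $(0,\infty)$, for some $\theta\in(2,2^*_s)$;
\item[$(f_4)$] $f$ is strictly increasing on $(0,\infty)$.
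\end{itemize}
The operator in \eqref{P} acts on test functions by
\[
(-\Delta)^s_Au(x)=C(N,s)\,\mathrm{p.v.}\!\int_{\R^N}\frac{u(x)-e^{\imath(x-y)\cdot A(\frac{x+y}2)}u(y)}{|x-y|^{N+2s}}\,dy,
\]
where $C(N,s)$ is chosen so that the symbol is $|\xi|^{2s}$ when $A=0$. We refer to d'Avenia and Squassina \cite{DS} for its origin in relativistic quantum mechanics.

For $s=1$ and $A=0$, del Pino and Felmer \cite{DF} found solutions concentrating in a potential well by penalizing the nonlinearity outside the well. Cingolani and Lazzo \cite{CL}, following Benci and Cerami \cite{BC}, bounded the number of solutions from below by the category of the set of minima of $V$. Alves, Figueiredo and Furtado \cite{AFF} combined the two methods for the magnetic Laplacian. For $s<1$ and $A=0$, see Alves and Miyagaki \cite{AM}, Figueiredo and Siciliano \cite{FS}, and Cingolani and Gallo \cite{CG}; the last paper gives a cup-length bound for Berestycki--Lions nonlinearities.

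For \eqref{P} itself, Ambrosio and d'Avenia \cite{AD} proved multiplicity when $f\in C^1$ and $\liminf_{|x|\to\infty}V>V_0$. Under $(V_1)$-$(V_2)$, Ambrosio obtained one concentrating solution in \cite{A19}, and then the following result \cite[Theorem 1.1]{A21}. We write $M_\delta=\{x:\dist(x,M)\le\delta\}$. The number $\cat_{M_\delta}(M)$ is the least number of closed sets, each contractible in $M_\delta$, needed to cover the compact set $M$.

\begin{thm}\label{thm1}
Let $V$ and $f$ satisfy $(V_1)$-$(V_2)$ and $(f_1)$-$(f_4)$, and let $\delta>0$ satisfy $M_\delta\subset\Lambda$. There are $\e_\delta,C>0$ such that for $0<\e<\e_\delta$ equation \eqref{P} has at least $\cat_{M_\delta}(M)$ nontrivial solutions, with pairwise different moduli and with the following properties. For any choice of one of them, $u_\e$, and of a global maximum point $x_\e$ of $|u_\e|$, we have $V(x_\e)\to V_0$ as $\e\to0$, and
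\begin{equation}\label{decay}
|u_\e(x)|\le\frac{C\e^{N+2s}}{\e^{N+2s}+|x-x_\e|^{N+2s}},\qquad x\in\R^N.
\end{equation}
\end{thm}

This is slightly more than is stated in \cite{A21}. The potential $A$ need not be H\"older continuous, and the solutions are distinguished by their moduli, so that $u$ and $e^{\imath t}u$ count only once.

\begin{remark}\label{conv}
(a) The statement in \cite{A21} has $C\e^{N+2s}$ in the denominator of \eqref{decay} as well. This is a misprint: it would give $|u_\e|\le1$, which \eqref{lower} below excludes when $f(1)<V_0$. The estimate derived in \cite{A21}, and stated in \cite{A19}, is \eqref{decay}.

(b) Solutions are weak solutions. We call $x_0$ a global maximum point of $|u|$ if the essential supremum of $|u|$ on every ball about $x_0$ equals $\|u\|_{L^\infty}$. For continuous $|u|$ this is the usual notion, and we show that such points exist. Pointwise bounds are proved almost everywhere, and hence hold everywhere for the representative of $|u|$ given by the upper limit of its averages over small balls.
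\end{remark}

The proof in \cite{A21}, the only one known to us, penalizes $f$ and applies the theory of Szulkin and Weth \cite{SW} on an incomplete manifold. It needs a ground state of the limiting problem, the regularity and decay of that ground state, and the compactness of minimizing sequences, which rests on Lions' lemma and Ekeland's principle. The penalization is removed by a Moser iteration and a proof of uniform vanishing at infinity, and a barrier then gives \eqref{decay}.

None of these steps occurs below. We keep the barycenter scheme of \cite{BC,CL}, the gauge factor in the test functions \cite{AFF,AD}, and the idea of \cite{A19,A21} to compare $|u|$ with a Bessel potential through an inequality of Kato type. The rest is replaced by three arguments.

First, a dilation gives a sharp inequality of Gagliardo--Nirenberg type, and its average over the translates of a cut-off confines the energy to one ball (Proposition \ref{loc}). It follows that the functions concentrated near $M$ form an open and closed part of a low sublevel set, on which the unmodified functional satisfies the Palais--Smale condition. Here we use that $V_0$ is the infimum of $V$ over all of $\R^N$, as is assumed in \cite{A21}. The averaging device is due to Lieb \cite{Lieb}. The inequality plays the role that Weinstein's \cite{We} plays in mass concentration at blow-up, and a related dilation bound appears in \cite[Section 3]{CG}. Localized parts of a Nehari manifold were used by Cao and Noussair \cite{CN}.

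Second, since $F$ is convex, a gradient step of size one followed by projection onto the Nehari manifold lowers the energy (Lemma \ref{descent}). This map replaces the deformation lemma, so no differentiable structure is needed. Projected gradient steps are used in numerical analysis, see \cite{CLXY}. Ljusternik--Schnirelman theory for a map with a Lyapunov function was developed by Rudyak and Schlenk \cite{RS}, and we prove the short variant that we need.

Third, a single contraction argument gives both boundedness and decay (Lemma \ref{bound}). It is a weighted form of the splitting of Brezis and Kato \cite{BK} and of the regularity lifting of Chen and Li \cite{ChL}. Beyond textbook analysis, we quote only the linear facts listed in Section 2.

Section 3 introduces the functional and the descent map. Section 4 contains the scalar inequality and the localization of the energy. We count the solutions in Section 5 and prove the pointwise statements in Section 6.

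\section{Preliminaries}

Integrals without a domain are over the whole space. Unless a further dependence is indicated, $c$ and $C$ are positive constants depending only on $N,s,V_0,f,q,\theta$. We put
\[
m=\frac{V_0}2,\qquad p=\frac q{q-2},\qquad d\mu=\frac{C(N,s)}2\,\frac{dx\,dy}{|x-y|^{N+2s}}.
\]
With primes denoting conjugate exponents, $p'=\frac q2<\frac N{N-2s}$ and $\frac1p+\frac1q=\frac1{q'}$.

On $H^s=H^s(\R^N,\R)$ let
\[
(v,\varphi)_s=\iint(v(x)-v(y))(\varphi(x)-\varphi(y))\,d\mu,\qquad [v]^2=(v,v)_s=\int|\xi|^{2s}|\hat v|^2\,d\xi.
\]
Test functions are dense in $H^s$, and $\|v\|_{L^{2^*_s}}\le C[v]$; see \cite{DPV}. For $u:\R^N\to\C$ write
\[
D_\e u(x,y)=u(x)-e^{\imath(x-y)\cdot A_\e(\frac{x+y}2)}u(y),\qquad A_\e(x)=A(\e x),\quad V_\e(x)=V(\e x).
\]
Let $\h$ be the space of measurable $u$ with $\|u\|_\e^2=\langle u,u\rangle_\e<\infty$, where
\[
\langle u,\phi\rangle_\e=\Re\iint D_\e u\,\overline{D_\e\phi}\,d\mu+\Re\int V_\e u\bar\phi.
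\]

\begin{lem}[{\cite{DS}, \cite[Section 2]{AD}}]\label{emb}
$\h$ is a real Hilbert space, compactly embedded in $L^q(B,\C)$ for every ball $B$. Each $u\in\h$ satisfies the diamagnetic inequality $[|u|]^2\le\iint|D_\e u|^2d\mu$, and therefore $\|u\|_{L^r}\le C\|u\|_\e$ for $2\le r\le2^*_s$.
\end{lem}

\begin{lem}[{\cite[Theorem 3.3]{FQT}}]\label{kernel}
The operator $((-\Delta)^s+m)^{-1}$ is the convolution with a function $\K$ such that $0<\K(x)\le C\min\{|x|^{2s-N},|x|^{-N-2s}\}$.
\end{lem}

In particular $\K\in L^1\cap L^{p'}$. Since $L^{q'}\subset H^{-s}$, for real $g\in L^{q'}$ the function $w=\K*g$ belongs to $H^s$ and
\begin{equation}\label{res}
(w,\varphi)_s+m\int w\varphi=\int g\varphi\quad(\varphi\in H^s),\qquad\|w\|_{L^q}\le C\|g\|_{L^{q'}}.
\end{equation}

\section{Variational setting and a descent map}

A function $u(\cdot/\e)$ solves \eqref{P} exactly when $u$ solves
\begin{equation}\label{R}
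(-\Delta)^s_{A_\e}u+V_\e u=f(|u|^2)u.
\end{equation}
For $\zeta\in\C$ define
\[
P(\zeta)=\tfrac12\big(f(|\zeta|^2)|\zeta|^2-F(|\zeta|^2)\big),\qquad W(\zeta)=\big(f(|\zeta|^2)-m\big)_+.
\]
The function $P$ increases with $|\zeta|$, because $tf(t)-F(t)=\int_0^t(f(t)-f(\tau))\,d\tau$. By $(f_1)$-$(f_3)$,
\begin{equation}\label{growth}
f(|\zeta|^2)\le m+W(\zeta),\qquad W(\zeta)\le C|\zeta|^{q-2},\qquad
\tfrac{\theta-2}{2\theta}f(|\zeta|^2)|\zeta|^2\le P(\zeta)\le C(|\zeta|^2+|\zeta|^q).
\end{equation}
Since $W(\zeta)\le f(|\zeta|^2)$ and $W(\zeta)^{p-1}\le C|\zeta|^2$, we also have
\begin{equation}\label{WP}
W(\zeta)^p\le CP(\zeta).
\end{equation}

The weak solutions of \eqref{R} are the critical points of the $C^1$ functional
\[
J_\e(u)=\frac12\|u\|_\e^2-\frac12\int F(|u|^2),\qquad u\in\h.
\]
Its gradient is given by
\[
\langle\nabla J_\e(u),\phi\rangle_\e=b_u(u,\phi),\qquad\text{where}\quad b_u(\psi,\phi)=\langle\psi,\phi\rangle_\e-\Re\int f(|u|^2)\psi\bar\phi,
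\]
and $\|\nabla J_\e(u)\|_\e\le C(\|u\|_\e+\|u\|_\e^{q-1})$. Let $\N_\e=\{u\ne0:b_u(u,u)=0\}$ be the Nehari manifold, and set
\[
E(u)=\int P(u),\qquad Q(u)=\int\big(f(|u|^2)-V_0\big)|u|^2.
\]
Both depend only on $|u|$. By \eqref{growth} and the diamagnetic inequality,
\begin{equation}\label{neh}
J_\e(u)=E(u)\ge c\|u\|_\e^2,\qquad[|u|]^2+\int(V_\e-V_0)|u|^2\le Q(u)\qquad(u\in\N_\e).
\end{equation}
Moreover $f(t^2)-V_0\le C|t|^{2^*_s-2}$, so $Q(v)\le C[v]^{2^*_s}$ on $H^s$. Hence
\begin{equation}\label{gap}
v\in H^s\setminus\{0\},\quad[v]^2\le Q(v)\quad\Longrightarrow\quad[v]\ge c.
\end{equation}
In particular $\|u\|_\e\ge[|u|]\ge c$ on $\N_\e$, and $\N_\e$ is closed.

For $u\neq0$, the function $t\mapsto\int f(t^2|u|^2)|u|^2$ increases strictly from $0$ to $\infty$, since $f$ is unbounded by $(f_3)$. So it takes the value $\|u\|_\e^2$ at exactly one $t_u>0$, and $\pi(u)=t_uu$ belongs to $\N_\e$. As this function is jointly continuous in $(t,u)$ and strictly monotone in $t$, the projection $\pi:\h\setminus\{0\}\to\N_\e$ is continuous.

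\begin{lem}\label{descent}
The formula $T_\tau u=\pi(u-\tau\nabla J_\e(u))$ defines a continuous map $[0,1]\times\N_\e\to\N_\e$ with $T_0=\mathrm{id}$. For every $L>0$ there is $c_L>0$ such that
\[
J_\e(T_\tau u)\le J_\e(u)-c_L\,\tau\|\nabla J_\e(u)\|_\e^2\qquad\text{whenever }J_\e(u)\le L.
\]
\end{lem}

\begin{proof}
Let $u\in\N_\e$ and $g=\nabla J_\e(u)$. Since $\langle g,u\rangle_\e=0$, we have $u-\tau g\ne0$, which gives the first assertion. By convexity, $F(|\phi|^2)\ge F(|u|^2)+f(|u|^2)(|\phi|^2-|u|^2)$. Integrating,
\[
J_\e(\phi)\le E(u)+\tfrac12b_u(\phi,\phi)=J_\e(u)+\tfrac12b_u(\phi,\phi)\qquad(\phi\in\h).
\]
Now $b_u(u,u)=0$, $b_u(u,g)=\|g\|_\e^2$ and $b_u(g,g)\le\|g\|_\e^2$. For $\phi=T_\tau u=t(u-\tau g)$ we therefore get
\[
b_u(\phi,\phi)\le t^2(\tau^2-2\tau)\|g\|_\e^2\le-t^2\tau\|g\|_\e^2.
\]
Finally $t\ge c/(\|u\|_\e+\|g\|_\e)$, because $\|\phi\|_\e\ge c$. By \eqref{neh} the denominator is bounded in terms of $L$.
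\end{proof}

\section{The limiting scalar inequality}

The limiting equation $(-\Delta)^sv+V_0v=f(v^2)v$ enters only through the number
\[
d=\inf\{E(v):v\in H^s,\ [v]^2<Q(v)\}.
\]
Large multiples of any $v\ne0$ are admissible, so $d<\infty$. By \eqref{growth} and \eqref{gap}, an admissible $v$ satisfies $E(v)\ge cQ(v)\ge c[v]^2\ge c$, so $d>0$. Put $\gamma=2s/N\in(0,1)$.

\begin{lem}\label{GN}
Every $v\in H^s$ satisfies $Q(v)\le(E(v)/d)^\gamma[v]^2$.
\end{lem}

\begin{proof}
We may suppose $Q(v)>0$. Replacing $v$ by $v(\cdot/\lambda)$ multiplies $E$ and $Q$ by $\lambda^N$, and $[v]^2$ by $\lambda^{N-2s}$. Thus $d\le\lambda^NE(v)$ whenever $\lambda^{2s}>[v]^2/Q(v)$. Let $\lambda^{2s}$ decrease to $[v]^2/Q(v)$.
\end{proof}

Up to a small error, $E(v)$ can be replaced here by $E_\rho(v)=\sup_{z\in\R^N}\int_{B_\rho(z)}P(v)$.

\begin{lem}\label{GNloc}
For $v\in H^s$ and $\rho>1$,
\[
Q(v)\le\Big(\frac{E_\rho(v)}d\Big)^\gamma\Big([v]^2+\Big(\frac N\rho\Big)^s\|v\|_{L^2}^2\Big)+\frac N\rho\int f(v^2)v^2.
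\]
\end{lem}

\begin{proof}
Let $\chi(x)=\min\{1,(\rho-|x|)_+\}$ and $\chi_z=\chi(\cdot-z)$. The monotonicity of $P$ gives $E(\chi_zv)\le E_\rho(v)$. Applying Lemma \ref{GN} to $\chi_zv$ and integrating in $z$, we obtain
\begin{equation}\label{avg}
\int Q(\chi_zv)\,dz\le\Big(\frac{E_\rho(v)}d\Big)^\gamma\int[\chi_zv]^2\,dz.
\end{equation}
We have $\one_{B_{\rho-1}}\le\chi\le\one_{B_\rho}$ and $|B_\rho\setminus B_{\rho-1}|\le\frac N\rho|B_\rho|$. By Fubini's theorem,
\[
\int Q(\chi_zv)\,dz\ge|B_{\rho-1}|\int f(v^2)v^2-|B_\rho|V_0\int v^2\ge|B_\rho|\Big(Q(v)-\frac N\rho\int f(v^2)v^2\Big).
\]
For the right side of \eqref{avg}, expanding the squares shows that
\[
\int\big(\chi_z(x)v(x)-\chi_z(y)v(y)\big)^2dz=\|\chi\|_{L^2}^2(v(x)-v(y))^2+v(x)v(y)\int(\chi_z(x)-\chi_z(y))^2dz.
\]
We integrate against $\mu$ and use $2v(x)v(y)\le v(x)^2+v(y)^2$ to find
\[
\int[\chi_zv]^2dz\le\|\chi\|_{L^2}^2[v]^2+[\chi]^2\|v\|_{L^2}^2.
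\]
Here $\|\chi\|_{L^2}^2\le|B_\rho|$. H\"older's inequality in the Fourier variable gives
\[
[\chi]^2\le\|\chi\|_{L^2}^{2-2s}\|\nabla\chi\|_{L^2}^{2s}\le(N/\rho)^s|B_\rho|.
\]
Insert these bounds in \eqref{avg} and divide by $|B_\rho|$.
\end{proof}

\begin{prop}\label{loc}
We have $J_\e\ge d$ on $\N_\e$ for all $\e>0$. For every $\sigma\in(0,d/2)$ there is $R=R(\sigma)$, independent of $\e$, with the following property. Each $u\in\N_\e$ with $J_\e(u)\le d+\sigma/2$ admits a point $z\in\R^N$, called a center of $u$, such that
\begin{equation}\label{center}
\int_{\R^N\setminus B_R(z)}P(u)\le\sigma,\qquad V(\e z)-V_0\le C\,(J_\e(u)-d).
\end{equation}
\end{prop}

\begin{proof}
Let $u\in\N_\e$ and $v=|u|$. By \eqref{neh} and Lemma \ref{GN},
\[
[v]^2+\int(V_\e-V_0)v^2\le Q(v)\le(J_\e(u)/d)^\gamma[v]^2,
\]
so $J_\e(u)\ge d$. Suppose now that $J_\e(u)\le d+\sigma/2$. Then $c\le[v]\le\|u\|_\e\le C$, and the same inequality gives
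\begin{equation}\label{pot}
\int(V_\e-V_0)v^2\le C(J_\e(u)-d).
\end{equation}
Since $[v]^2\le Q(v)$, Lemma \ref{GNloc} divided by $[v]^2$ yields $1\le(E_\rho(v)/d)^\gamma+C\rho^{-s}$. So for some $\rho=\rho(\sigma)$ there is a ball $B$ of radius $\rho$ with $\int_BP(v)\ge d-\sigma/2$, and hence $\int_{\R^N\setminus B}P(v)\le\sigma$.

Write $q=2\kappa+2^*_s(1-\kappa)$ with $\kappa\in(0,1)$. By \eqref{growth}, H\"older's inequality and $\|u\|_\e\le C$,
\[
\frac d2\le C\int_B(v^2+v^q)\le C\Big(\int_Bv^2\Big)^\kappa.
\]
Thus $\int_Bv^2\ge c$. By \eqref{pot}, a minimum point $z$ of $V_\e$ on $\overline B$ satisfies \eqref{center} with $R=2\rho$.
\end{proof}

\section{Multiplicity result for the rescaled problem}

From now on $\delta>0$ is fixed, with $M_\delta\subset\Lambda$. We first map $M$ into a low sublevel set.

\begin{lem}\label{test}
For small $\e$ there are continuous maps $\Phi_\e:M\to\N_\e$ and numbers $h(\e)>0$, with $h(\e)\to0$ as $\e\to0$, such that $J_\e(\Phi_\e(y))\le d+h(\e)$ and $\Phi_\e(y)$ vanishes outside $\{x:|\e x-y|<\delta/2\}$.
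\end{lem}

\begin{proof}
Let $\eta>0$. The conditions $[w]^2<Q(w)$ and $E(w)<d+\eta$ define a nonempty open subset of $H^s$. They therefore hold for some $w\in C_c^\infty(B)$, with $B$ a ball. For $y\in M$ and $\e\le1$ put
\[
w_{\e,y}(x)=e^{\imath A(y)\cdot x}\,w(x-y/\e).
\]
A translation by $y/\e$ gives
\[
\|w_{\e,y}\|_\e^2=\iint|w(x)-e^{\imath\vartheta}w(x')|^2\,d\mu(x,x')+\int V(y+\e x)w(x)^2\,dx,
\]
where $\vartheta=(x-x')\cdot\big(A(y+\e\frac{x+x'}2)-A(y)\big)$. For fixed $x,x'$ we have $\vartheta\to0$ as $\e\to0$, uniformly in $y\in M$. Since $A$ is locally bounded,
\[
|w(x)-e^{\imath\vartheta}w(x')|\le C_{A,B,M}\|w\|_{C^1}\min\{1,|x-x'|\}\big(\one_B(x)+\one_B(x')\big),
\]
and the right side lies in $L^2(\mu)$. By dominated convergence, uniformly in $y\in M$,
\[
\|w_{\e,y}\|_\e^2\longrightarrow[w]^2+V_0\int w^2<\int f(w^2)w^2.
\]
Hence for small $\e$ we have $\Phi_\e(y):=\pi(w_{\e,y})=tw_{\e,y}$ with $t<1$, and
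\[
J_\e(\Phi_\e(y))=E(tw)\le E(w)<d+\eta.
\]
The support condition also holds for small $\e$. For fixed $\e$, a majorant of the same form shows that $\|\cdot\|_\e$ is bounded by a multiple of the $C^1$ norm on functions supported in a given ball. So $\Phi_\e$ is continuous.

To finish, choose $\e_j\downarrow0$ such that the construction with $\eta=1/j$ works for $\e\le\e_j$. Use it for $\e_{j+1}<\e\le\e_j$, with $h(\e)=1/j$.
\end{proof}

We introduce the sets
\begin{gather*}
U_\e=\{x:\dist(\e x,M)<\delta/2\},\qquad\widetilde\N_\e=\{u\in\N_\e:J_\e(u)\le d+h(\e)\},\\
X_\e=\Big\{u\in\widetilde\N_\e:\int_{U_\e}P(u)\ge\frac d2\Big\},
\end{gather*}
and the continuous barycenter map
\[
\beta_\e:X_\e\to\R^N,\qquad\beta_\e(u)=\frac{\int_{U_\e}\e x\,P(u)\,dx}{\int_{U_\e}P(u)\,dx}.
\]
The set $X_\e$ is closed in $\h$. Lemma \ref{test} and the bound $E\ge d$ on $\N_\e$ give
\begin{equation}\label{betaPhi}
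\Phi_\e(y)\in X_\e,\qquad|\beta_\e(\Phi_\e(y))-y|\le\delta/2\qquad(y\in M).
\end{equation}

The parameters are chosen in the following order. We fix $\sigma\in(0,d/2)$ small enough to meet three requirements, stated in the proofs of Lemmas \ref{trap}, \ref{PS} and \ref{bound}. None of them involves $R$ or $\e$. Proposition \ref{loc} then provides $R$. Last, $\e$ is taken small, and in particular so that $h(\e)\le\sigma/2$ and $\e R\le\delta/8$.

\begin{lem}\label{trap}
For small $\e$ the following hold.
\begin{itemize}
\item[(i)] If $z$ is a center of $u\in X_\e$, then $\e z\in M_{\delta/4}$ and $B_R(z)\subset U_\e$.
\item[(ii)] $T_\tau(X_\e)\subset X_\e$ for $0\le\tau\le1$.
\item[(iii)] $\beta_\e(X_\e)\subset M_{\delta/2}$.
\end{itemize}
\end{lem}

\begin{proof}
The compact set $\Sigma=\{x:\delta/4\le\dist(x,M)\le\delta\}$ lies in $\Lambda\setminus M$, so $\min_\Sigma V>V_0$. Let $z$ be a center of $u\in\widetilde\N_\e$. Since $V(\e z)\le V_0+Ch(\e)$, we have $\e z\notin\Sigma$ for small $\e$. This leaves two cases.
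\begin{itemize}
\item If $\dist(\e z,M)>\delta$, then $B_R(z)\cap U_\e=\emptyset$ and $\int_{U_\e}P(u)\le\sigma<d/2$.
\item If $\dist(\e z,M)<\delta/4$, then $B_R(z)\subset U_\e$ and $\int_{U_\e}P(u)\ge d-\sigma>d/2$.
\end{itemize}
This proves (i), and shows that $\int_{U_\e}P(u)$ never equals $d/2$ on $\widetilde\N_\e$. For $u\in X_\e$ the path $\tau\mapsto T_\tau u$ stays in $\widetilde\N_\e$ by Lemma \ref{descent}, so (ii) follows by continuity. Finally, \eqref{center} gives
\[
|\beta_\e(u)-\e z|\le\e R+\frac{2\sigma}d\diam M_\delta\qquad(u\in X_\e).
\]
We require of $\sigma$ that the last term be at most $\delta/8$. Then (iii) follows from (i).
\end{proof}

\begin{lem}\label{PS}
For small fixed $\e$, every sequence $(u_n)\subset X_\e$ with $\nabla J_\e(u_n)\to0$ has a convergent subsequence.
\end{lem}

\begin{proof}
The sequence is bounded by \eqref{neh}, so along a subsequence $w_n=u_n-u\rightharpoonup0$ for some $u\in\h$. By Lemma \ref{emb}, $w_n$ is bounded in $L^2\cap L^q$ and tends to $0$ in $L^q_{\rm loc}$. Hence $|w_n|$ and $|w_n|^{q/2}$ tend weakly to $0$ in $L^2$, and
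\[
\int f(|u_n|^2)|u||w_n|\le m\int|u||w_n|+\|W(u_n)\|_{L^p}\Big(\int|u|^{q/2}|w_n|^{q/2}\Big)^{2/q}\to0.
\]
It follows that $b_{u_n}(w_n,w_n)=\langle\nabla J_\e(u_n),w_n\rangle_\e-b_{u_n}(u,w_n)\to0$.

By \eqref{WP}, \eqref{center} and Lemma \ref{trap}(i), the $L^p$ norm of $W(u_n)$ outside $U_\e$ is at most $C\sigma^{1/p}$. Therefore
\[
b_{u_n}(w_n,w_n)\ge\frac12\|w_n\|_\e^2-\int W(u_n)|w_n|^2\ge\Big(\frac12-C\sigma^{1/p}\Big)\|w_n\|_\e^2-C\|w_n\|_{L^q(U_\e)}^2.
\]
We require $C\sigma^{1/p}\le1/4$. Since $U_\e$ is bounded, the last term tends to $0$, and so $w_n\to0$ in $\h$.
\end{proof}

\begin{thm}\label{multiple}
For small $\e$, the set $X_\e$ contains at least $\cat_{M_\delta}(M)$ solutions of \eqref{R} with pairwise different moduli.
\end{thm}

\begin{proof}
We drop the index $\e$ and put $X^\ell=\{u\in X:J(u)\le\ell\}$. We may assume that the solutions in $X$ have only finitely many moduli, say $k\ge0$. On $X$, both $J=E$ and $\beta$ depend only on the modulus. Let $k(\ell)$ be the number of those moduli that have energy $\ell$, so that $k=\sum_\ell k(\ell)$.

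Call a relatively open set $O\subset X$ \emph{inessential} if $\beta:O\to M_\delta$ is homotopic to a constant. In that case $T_1^{-1}(O)\subset X$ is inessential too, because $\beta\circ T_\tau$ joins $\beta$ to $\beta\circ T_1$ in $M_\delta$ by Lemma \ref{trap}. Let $\nu(\ell)\le\infty$ be the least number of inessential sets covering $X^\ell$. The function $\nu$ is nondecreasing and vanishes for $\ell<d$. We claim that for every $\ell$ there is $r>0$ with
\begin{equation}\label{jump}
\nu(\ell+r)\le\nu(\ell-r)+k(\ell).
\end{equation}

Let $y_1,\dots,y_{k(\ell)}\in M_{\delta/2}$ be the barycenters of the solutions in $X$ at level $\ell$, one for each modulus. The sets $O_i=\beta^{-1}(B_{\delta/2}(y_i))$ are inessential, since $B_{\delta/2}(y_i)\subset M_\delta$. So it suffices to show that for some $r>0$
\[
X^{\ell+r}\subset T_1^{-1}(X^{\ell-r})\cup\bigcup_iO_i.
\]
If this fails, there are $u_n\in X\setminus\bigcup_iO_i$ with $\ell-\frac1n<J(T_1u_n)\le J(u_n)\le\ell+\frac1n$. Then $\nabla J(u_n)\to0$ by Lemma \ref{descent}. Lemma \ref{PS} yields a solution at level $\ell$ in the closed set $X\setminus\bigcup_iO_i$. This contradicts the choice of the $O_i$ and proves \eqref{jump}.

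It follows that $\nu(\ell)\le\sum_{\ell'\le\ell}k(\ell')$ for every $\ell$. Otherwise let $\ell_*\ge d$ be the infimum of the levels where this fails. By \eqref{jump}, $\nu(\ell_*+r)\le\sum_{\ell'\le\ell_*}k(\ell')$ for some $r>0$, so it fails nowhere in $[\ell_*,\ell_*+r]$, which is absurd.

Taking $\ell=d+h(\e)$, we see that $X$ is covered by at most $k$ inessential sets. Their preimages under $\Phi$ form an open cover of $M$, and $\beta\circ\Phi$ is null-homotopic in $M_\delta$ on each member. By \eqref{betaPhi}, straight segments join $\beta\circ\Phi$ to the inclusion of $M$ within $M_\delta$. So each member is contractible in $M_\delta$. A finite open cover of a compact metric space can be shrunk to a closed cover, and we conclude that $\cat_{M_\delta}(M)\le k$.
\end{proof}

\section{Proof of Theorem \ref{thm1}}

It remains to estimate the solutions pointwise. Instead of the distributional Kato inequality of \cite{A21}, we use a single test function, which needs no regularization. It is of the kind used for the domination of semigroups; see Ouhabaz \cite{Ou}.

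\begin{lem}\label{kato}
Every solution $u\in\h$ of \eqref{R} satisfies $|u|\le\K*(W(u)|u|)$.
\end{lem}

\begin{proof}
Let $v=|u|$. Since $W(u)v\in L^{q'}$, the function $w=\K*(W(u)v)\ge0$ lies in $H^s$. Put $\varphi=(v-w)_+\in H^s$. As $0\le\varphi\le v$, we can write $\varphi=\kappa v$ with a measurable $\kappa:\R^N\to[0,1]$.

For $a,b\in\C$ and $\alpha,\lambda\in[0,1]$, set $\Gamma=|a||b|-\Re(a\bar b)$. Then $0\le2\Gamma\le|a-b|^2$, and
\begin{align*}
|\alpha a-\lambda b|^2&=(\alpha|a|-\lambda|b|)^2+2\alpha\lambda\Gamma,\\
\Re\big[(a-b)\overline{(\alpha a-\lambda b)}\big]&=(|a|-|b|)(\alpha|a|-\lambda|b|)+(\alpha+\lambda)\Gamma.
\end{align*}
Take $a=u(x)$, $b=e^{\imath(x-y)\cdot A_\e(\frac{x+y}2)}u(y)$, $\alpha=\kappa(x)$ and $\lambda=\kappa(y)$. The first identity gives $|D_\e(\kappa u)|^2\le(\varphi(x)-\varphi(y))^2+|D_\e u|^2$, so $\kappa u\in\h$. The second, together with \eqref{R}, gives
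\[
(v,\varphi)_s+2m\int v\varphi\le\langle u,\kappa u\rangle_\e=\int f(v^2)v\varphi\le m\int v\varphi+\int W(u)v\varphi.
\]
Subtracting the equation \eqref{res} for $w$, we get $(v-w,\varphi)_s+m\int\varphi^2\le0$. The first term is nonnegative because $t\mapsto t_+$ is nondecreasing. Hence $\varphi=0$.
\end{proof}

Let $\omega(x)=(1+|x|)^{-N-2s}$.

\begin{lem}\label{bound}
There is $C_\sigma$, independent of $\e$, such that every solution $u\in X_\e$ of \eqref{R} with center $z$ satisfies $|u|\le C_\sigma\,\omega(\cdot-z)$.
\end{lem}

\begin{proof}
If $|x-y|\le\frac12(1+|x|)$, then $\omega(y)\le C\omega(x)$. Otherwise $\K(x-y)\le C\omega(x)$ by Lemma \ref{kernel}. In both cases $\K(x-y)\omega(y)\le C\omega(x)(\K(x-y)+\omega(y))$. Since $\K,\omega\in L^{p'}$, H\"older's inequality gives
\begin{equation}\label{weight}
\K*(g\omega)\le C\|g\|_{L^p}\,\omega\qquad(0\le g\in L^p).
\end{equation}

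Let $v=|u|(\cdot+z)$ and define $L$ by $L^{q-2^*_s}=\sigma$. Put $G=\{x\in B_R:v(x)\le L\}$ and $W_1=W(v)\one_{\R^N\setminus G}$. By \eqref{growth}, \eqref{WP} and \eqref{center},
\[
\int W_1^p\le C\int_{\R^N\setminus B_R}P(v)+C\int_{\{v>L\}}v^q\le C\sigma+CL^{q-2^*_s}\int v^{2^*_s}\le C\sigma.
\]
The linear operator $S\psi=\K*(W_1\psi)$ preserves order. By \eqref{res} and \eqref{weight},
\[
\|S\psi\|_{L^q}\le C\sigma^{1/p}\|\psi\|_{L^q},\qquad S\omega\le C\sigma^{1/p}\omega.
\]
Our last requirement on $\sigma$ is that $C\sigma^{1/p}\le1/2$ in both bounds.

Now $W(v)v\one_G\le f(L^2)L\,\one_{B_R}$. So Lemma \ref{kato} and \eqref{weight}, with $g=f(L^2)L\,\one_{B_R}/\omega$, give $v\le Sv+C'_\sigma\omega$, where $C'_\sigma$ does not depend on $u$ or $\e$. By induction, $v\le S^nv+2C'_\sigma\omega$ for all $n$. Since $S^nv\to0$ in $L^q$, we obtain $v\le2C'_\sigma\omega$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
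Choose $\e_\delta$ so that the results of Section 5 hold for $\e<\e_\delta$. Theorem \ref{multiple} gives at least $\cat_{M_\delta}(M)$ solutions $u\in X_\e$ of \eqref{R} with different moduli. For each of them, $u_\e=u(\cdot/\e)$ is a nontrivial solution of \eqref{P}.

Fix such a $u$ and a center $z$ of it. The function $u$ is bounded by Lemma \ref{bound}, and
\[
V_0\int|u|^2\le\|u\|_\e^2=\int f(|u|^2)|u|^2\le f(\|u\|_{L^\infty}^2)\int|u|^2.
\]
Hence
\begin{equation}\label{lower}
f(\|u\|_{L^\infty}^2)\ge V_0,\qquad\text{and so}\qquad\|u\|_{L^\infty}\ge c.
\end{equation}
The function $x\mapsto\lim_{r\to0}\|u\|_{L^\infty(B_r(x))}$ is upper semicontinuous, has supremum $\|u\|_{L^\infty}$, and is at most $C_\sigma\omega(x-z)$. So $|u|$ has global maximum points, and each such point $\xi$ satisfies $c\le C_\sigma\omega(\xi-z)$. Thus $|\xi-z|\le R'$ for some $R'$ independent of $u$ and $\e$.

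The global maximum points of $|u_\e|$ are the points $x_\e=\e\xi$. By \eqref{center} and Lemma \ref{trap}(i),
\[
|x_\e-\e z|\le\e R',\qquad\e z\in M_{\delta/4},\qquad V_0\le V(\e z)\le V_0+Ch(\e).
\]
As $V$ is uniformly continuous on $M_\delta$, it follows that $V(x_\e)\to V_0$. Finally, $\omega(\cdot-z)\le(1+R')^{N+2s}\omega(\cdot-\xi)$, and Lemma \ref{bound} gives
\[
|u_\e(x)|\le C_\sigma(1+R')^{N+2s}\,\omega\Big(\frac{x-x_\e}\e\Big)\le\frac{C_\sigma(1+R')^{N+2s}\,\e^{N+2s}}{\e^{N+2s}+|x-x_\e|^{N+2s}}.
\]
This is \eqref{decay}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AFF} C. O. Alves, G. M. Figueiredo and M. F. Furtado, \emph{Multiple solutions for a nonlinear Schr\"odinger equation with magnetic fields}, Comm. Partial Differential Equations 36 (2011), 1565--1586.

\bibitem{AM} C. O. Alves and O. H. Miyagaki, \emph{Existence and concentration of solution for a class of fractional elliptic equation in $\R^N$ via penalization method}, Calc. Var. Partial Differential Equations 55 (2016), Art. 47.

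\bibitem{A19} V. Ambrosio, \emph{Existence and concentration results for some fractional Schr\"odinger equations in $\R^N$ with magnetic fields}, Comm. Partial Differential Equations 44 (2019), 637--680; arXiv:1801.00199.

\bibitem{A21} V. Ambrosio, \emph{Concentration phenomena for fractional magnetic NLS equations}, arXiv:2105.04343 (2021).

\bibitem{AD} V. Ambrosio and P. d'Avenia, \emph{Nonlinear fractional magnetic Schr\"odinger equation: existence and multiplicity}, J. Differential Equations 264 (2018), 3336--3368.

\bibitem{BC} V. Benci and G. Cerami, \emph{Multiple positive solutions of some elliptic problems via the Morse theory and the domain topology}, Calc. Var. Partial Differential Equations 2 (1994), 29--48.

\bibitem{BK} H. Brezis and T. Kato, \emph{Remarks on the Schr\"odinger operator with singular complex potentials}, J. Math. Pures Appl. 58 (1979), 137--151.

\bibitem{CN} D. Cao and E. S. Noussair, \emph{Multiplicity of positive and nodal solutions for nonlinear elliptic problems in $\R^N$}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 13 (1996), 567--588.

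\bibitem{ChL} W. Chen and C. Li, \emph{Methods on Nonlinear Elliptic Equations}, AIMS, Springfield, 2010.

\bibitem{CLXY} Z. Chen, W. Liu, Z. Xie and W. Yi, \emph{Nehari manifold optimization and its application for finding unstable solutions of semilinear elliptic PDEs}, arXiv:2404.09892.

\bibitem{CG} S. Cingolani and M. Gallo, \emph{On the fractional NLS equation and the effects of the potential well's topology}, arXiv:2012.15665.

\bibitem{CL} S. Cingolani and M. Lazzo, \emph{Multiple semiclassical standing waves for a class of nonlinear Schr\"odinger equations}, Topol. Methods Nonlinear Anal. 10 (1997), 1--13.

\bibitem{DS} P. d'Avenia and M. Squassina, \emph{Ground states for fractional magnetic operators}, ESAIM Control Optim. Calc. Var. 24 (2018), 1--24.

\bibitem{DF} M. del Pino and P. Felmer, \emph{Local mountain passes for semilinear elliptic problems in unbounded domains}, Calc. Var. Partial Differential Equations 4 (1996), 121--137.

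\bibitem{DPV} E. Di Nezza, G. Palatucci and E. Valdinoci, \emph{Hitchhiker's guide to the fractional Sobolev spaces}, Bull. Sci. Math. 136 (2012), 521--573.

\bibitem{FQT} P. Felmer, A. Quaas and J. Tan, \emph{Positive solutions of the nonlinear Schr\"odinger equation with the fractional Laplacian}, Proc. Roy. Soc. Edinburgh Sect. A 142 (2012), 1237--1262.

\bibitem{FS} G. M. Figueiredo and G. Siciliano, \emph{A multiplicity result via Ljusternick--Schnirelmann category and Morse theory for a fractional Schr\"odinger equation in $\R^N$}, arXiv:1502.01243.

\bibitem{Lieb} E. H. Lieb, \emph{On the lowest eigenvalue of the Laplacian for the intersection of two domains}, Invent. Math. 74 (1983), 441--448.

\bibitem{Ou} E. M. Ouhabaz, \emph{Invariance of closed convex sets and domination criteria for semigroups}, Potential Anal. 5 (1996), 611--625.

\bibitem{RS} Yu. B. Rudyak and F. Schlenk, \emph{Lusternik--Schnirelmann theory on general spaces}, arXiv:math/0007014.

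\bibitem{SW} A. Szulkin and T. Weth, \emph{The method of Nehari manifold}, in: Handbook of Nonconvex Analysis and Applications, International Press, 2010, 597--632.

\bibitem{We} M. I. Weinstein, \emph{Nonlinear Schr\"odinger equations and sharp interpolation estimates}, Comm. Math. Phys. 87 (1983), 567--576.

\end{thebibliography}
\end{document}
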